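\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\Del}{\Delta}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ri}{{\rm i}}
\DeclareMathOperator{\Cov}{Cov}
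\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nonconventional invariance principle]{The nonconventional invariance
principle for random fields at the optimal mixing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kifer proved an invariance principle for sums of
$F(X(q_1(n)),\dots,X(q_\ell(n)))$ over $n\in\bbZ_+^\nu$ when the mixing and
approximation coefficients of the field $X$ are summable with the weight
$r^{5\nu}$. We show that $5\nu$ can be replaced by $\nu-1$, and by no smaller
number. With any exponent above $\nu-1$ the growth conditions on the maps $q_j$
can be dropped as well: if the maps have bounded multiplicity then all limit
points are Gaussian, and for polynomial maps with nonzero Jacobians we identify
the limit.
\end{abstract}
\maketitle

\section{Introduction}

Ergodic averages in which a system is observed along several sequences of times
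at once are called nonconventional, after \cite{Fu}. Their convergence along
polynomials was proved in \cite{Be} for weakly mixing systems, and \cite{Le}
treats polynomials of several variables. The study of their fluctuations began
in \cite{Ki1}. Kifer and Varadhan \cite{KV} obtained a functional central limit
theorem for sums of $F(X(q_1(n)),\dots,X(q_\ell(n)))$, $n\le Nt$, for processes
with summable mixing and approximation coefficients. There $q_j(n)=jn$ for
$j\le k$, and the other $q_j$ grow faster, at well separated rates. Hafouta and
Kifer \cite{HK} allowed arbitrary polynomials of one variable, and Hafouta
\cite{H1,H2} brought Stein's method into the subject. In these papers time is
one dimensional, and mixing compares the whole past with the whole future.

For random fields it is customary to let the mixing coefficients grow with the
sizes of the sets compared, in order to include Gibbs fields (see, for instance,
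\cite{Ne}). In this setting Kifer \cite{Ki2} proved an invariance principle for
\begin{equation}\label{1.1}
N^{-\nu/2}\sum_{0\le n_l\le Nt_l,\ l=1,\dots,\nu}
\big(F(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big),\qquad t\in[0,1]^\nu .
\end{equation}
The dependence between finite sets $\Gam,\Del\subset\bbZ^\nu$ at distance $r$ is
bounded there by $|\Gam\cup\Del|\vp(r)$ with $\sum r^{5\nu}\vp(r)<\infty$. The
same weight is imposed on the approximation rate, and the maps $q_j$ obey growth
conditions like those of \cite{KV}. We know of no later improvement of this
theorem.

Our aim is to find the true exponent and to remove the growth conditions. We
prove that the theorem of \cite{Ki2} holds with $\nu-1$ in place of $5\nu$,
which for $\nu=1$ is the summability required in \cite{KV}. We also construct an
uncorrelated stationary field with $\vp(r)=O(r^{-\nu})$ for which no limit point
is Gaussian. If $\vp(r)=O(r^{-\theta})$ with $\theta>\nu$, we show that the limit
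points of the centered sums are Gaussian for \emph{all} maps $q_j$ of bounded
multiplicity, with no stationarity of the field. For polynomial maps of $\nu$
variables with nonzero Jacobians we compute the limit. All of this is done for
the more general bound $|\Gam\cup\Del|^\la\vp(r)$, $\la\ge1$, where the critical
rate is $r^{-\la\nu}$. For arbitrary maps we do not decide the rates which beat
the critical one by less than a power of $r$.

The mixingale method of \cite{Ki2} conditions a summand on a large part of the
field, and so does the method of Bolthausen \cite{Bo}. With size dependent
coefficients this costs a power of $N$. We use instead the fact that an
unusually large value of a sum is visible in a small random sample of its terms,
to which the mixing bound applies at a much lower cost. This controls products
of sums over separated sets. The square of any sum splits, scale by scale, into
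such products by a random colouring of the kind used in decoupling \cite{PG}.
Gaussian limits then follow from a Stein--Tikhomirov equation \cite{Ti} for
characteristic functions, which we prove by separating one pair of maps at a
time. The moment recursion at the critical exponent follows an idea of Ibragimov
\cite{Ib}. The counterexample is in the spirit of the multiscale construction of
Bradley and Pruss \cite{BP}.

\section{Preliminaries and main results}

We keep the framework of \cite{Ki2}. Let $X(n)$, $n\in\bbZ^\nu$, be an
$\bbR^\wp$-valued random field, and let $\cF_\Gam$, $\Gam\subset\bbZ^\nu$, be
$\sigma$-algebras increasing with $\Gam$. Put
\[
\vp_{q,p}(\cG,\cH)=\sup\{\|E(g|\cG)-Eg\|_p:\ g\text{ is $\cH$-measurable},\
\|g\|_q\le1\}.
\]
For given $p,q$ and $\la\ge1$ set
\begin{equation}\label{2.1}
\vp(r)=\sup\big\{|\Gam\cup\Del|^{-\la}\vp_{q,p}(\cF_\Gam,\cF_\Del):\
\dist(\Gam,\Del)\ge r\big\},
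\end{equation}
the supremum being over finite nonempty sets. The case of \cite{Ki2} is $\la=1$.
We write $U_r(\Gam)$ for the closed $r$-neighborhood of $\Gam$ in $\bbZ^\nu$,
$p'=p/(p-1)$, and
\[
\beta_q(r)=\sup_n\|X(n)-E(X(n)|\cF_{U_r(n)})\|_q .
\]

Let $\La\subset\bbZ_+^\nu$, and let $q_1,\dots,q_\ell:\La\to\bbZ^\nu$ have
\emph{bounded multiplicity}:
\begin{equation}\label{2.2}
\sup_{j,z}|\{n\in\La:\ q_j(n)=z\}|<\infty .
\end{equation}
For a Borel function $F$ on $\bbR^{\wp\ell}$ let
\[
Y_n=F(X(q_1(n)),\dots,X(q_\ell(n)))-EF(X(q_1(n)),\dots,X(q_\ell(n))).
\]
Put $\Del_N(t)=\{n\in\La:\ n_l\le Nt_l\ \forall l\}$,
$\Del_N=\Del_N(1,\dots,1)$ and
\begin{equation}\label{2.3}
\xi_N(t)=N^{-\nu/2}\sum_{n\in\Del_N(t)}Y_n,\qquad t\in[0,1]^\nu .
\end{equation}
Finally, let $Q(n)=\{q_1(n),\dots,q_\ell(n)\}$, $\cF_{n,r}=\cF_{U_r(Q(n))}$,
$\bar p=\max(2,p')$ and
\[
\beta_F(r)=\sup_{n\in\La}\,\sup_{r'\ge r}\|Y_n-E(Y_n|\cF_{n,r'})\|_{\bar p}.
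\]

\begin{assumption}\label{A}
There are $\la\ge1$, $2\le q<w<\infty$ and $p\ge q/(q-1)$ such that
$\sup_n\|Y_n\|_w<\infty$ and
\begin{equation}\label{2.4}
\sum_{r\ge1}r^{\la\nu-1}\big(\vp(r)+\beta_F(r)\big)<\infty .
\end{equation}
\end{assumption}

We say that the \emph{growth conditions} hold if $\La=\bbZ^\nu_+$, $q_j(n)=jn$
for $j\le k$, where $1\le k\le\ell$, and for each $i>k$ the map $q_i$ is
injective and satisfies, for every $\ve>0$,
\begin{gather}
\lim_{|n|\to\infty}\inf_{m\ne n}\big(|q_i(m)-q_i(n)|-|m-n|\big)=\infty,
\label{2.5}\\
\lim_{|n|\to\infty}\inf_{|m|\ge\ve|n|}\min_{j<i}
\big(|q_i(m)|-|q_j(n)|-|m-n|\big)=\infty,\label{2.6}\\
\lim_{|n|\to\infty}\min_{j<i}\big(|q_i(n)|-|q_j(n)|-|n|\big)=\infty.\label{2.7}
\end{gather}
These are among the hypotheses of \cite{Ki2}.

\begin{theorem}\label{main}
Suppose that Assumption \ref{A} holds together with one of the following.
\begin{enumerate}
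\item[(a)] The maps $q_j$ are arbitrary subject to \eqref{2.2}, and
$\vp(r)=O(r^{-\theta})$ for some $\theta>\la\nu$.
\item[(b)] The growth conditions hold, and $p>2$.
\end{enumerate}
Then the sequence $\xi_N$ is tight in $D([0,1]^\nu)$, and each of its limit
points is a centered Gaussian field with continuous paths. It converges in
distribution if and only if $E\xi_N(s)\xi_N(t)$ converges for all $s,t$.
\end{theorem}

To identify the limit we assume, as in \cite{Ki2}, that
\begin{equation}\label{2.8}
X(n)\sim\mu\quad\text{and}\quad(X(n),X(n'))\sim\mu_{n-n'}\quad\text{for all }n,n',
\end{equation}
and we put $\bar F=\int F\,d\mu^{\otimes\ell}$. We consider maps which either
satisfy the growth conditions or are \emph{nondegenerate polynomials}. The
latter means that each $q_j$ is a polynomial map of $\bbZ^\nu$ into itself whose
Jacobian determinant $J_j$ is not identically zero, that $q_i-q_j$ is
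nonconstant for $i\ne j$, and that $|\Del_N|\sim N^\nu$. In that case we put
$k=\ell$.

Let $\cT$ be the set of invertible affine maps $\tau$ with rational coefficients
which send some integer point to an integer point, and for which
$q_i-q_j\circ\tau$ is constant for some $i,j\le k$. Let $\Pi(\tau)$ be the set
of all such pairs $(i,j)$, and let $u_{ij}(\tau)$ be the constants. To
$\Pi({\rm id})$ we add the pairs $(i,i)$, $i>k$, with $u_{ii}=0$. Since the
differences $q_i-q_j$ are nonconstant, no two pairs in $\Pi(\tau)$ have the same
first or the same second entry.

Let $M_\tau$ be the law of $(x_1,\dots,x_\ell,y_1,\dots,y_\ell)$ under which
$(x_i,y_j)\sim\mu_{u_{ij}(\tau)}$ for $(i,j)\in\Pi(\tau)$, the remaining
variables have law $\mu$, and all these pairs and single variables are
independent. Put
\[
c(\tau)=\int F(x)F(y)\,dM_\tau-\bar F^2 .
\]
Let $\rho(\tau)$ be the density of $\{n\in\bbZ^\nu:\tau n\in\bbZ^\nu\}$, let
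$\tau_0$ be the linear part of $\tau$, and write $[0,t]=\prod_l[0,t_l]$.

\begin{theorem}\label{limit}
In addition to the hypotheses of Theorem \ref{main}, suppose that \eqref{2.8}
holds, that $\beta_1(r)\to0$, and that $F$ is continuous
$\mu^{\otimes\ell}$-almost everywhere. Let the maps satisfy the growth conditions
or be nondegenerate polynomials. Then $\xi_N$ converges in distribution to the
continuous centered Gaussian field $\xi$ with
\begin{equation}\label{2.9}
E\xi(s)\xi(t)=\sum_{\tau\in\cT}\rho(\tau)\,c(\tau)\,
{\rm vol}\big([0,s]\cap\tau_0^{-1}[0,t]\big),
\end{equation}
the series being absolutely convergent.
\end{theorem}

For $\la=1$ the next assumption consists of the conditions of \cite{Ki2} on $F$
and $X$, with $5\nu$ replaced by $\nu-1$.

\begin{assumption}\label{K}
For some $K,\iota>0$ and $\kappa\in(0,1]$,
\begin{gather*}
|F(x)|\le K\Big(1+\sum_j|x_j|^\iota\Big),\\
|F(x)-F(y)|\le K\Big(1+\sum_j(|x_j|^\iota+|y_j|^\iota)\Big)\sum_j|x_j-y_j|^\kappa .
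\end{gather*}
There are finite $p,q,m_0\ge1$ and $0<\del\le\kappa$ such that
$p\kappa>(\ell-1)\wp$, the measure $\mu$ has finite moments of orders $m_0$ and
$2q\iota$, and
\[
\frac1p+\frac{\iota+1}{m_0}+\frac\del q\le\frac12,\qquad
\sum_{r\ge1}r^{\la\nu-1}\big(\vp(r)+\beta_q^\del(r)\big)<\infty .
\]
\end{assumption}

\begin{corollary}\label{cor}
Let \eqref{2.8} and Assumption \ref{K} hold. Suppose that either
\begin{enumerate}
\item[(i)] the growth conditions hold, or
\item[(ii)] the $q_j$ are nondegenerate polynomials, all $q_j$ and all $q_i-q_j$,
$i\ne j$, have bounded multiplicity on $\La$, and $\vp(r)=O(r^{-\theta})$ for
some $\theta>\la\nu$.
\end{enumerate}
Then the field \eqref{1.1}, summed over $n\in\La$, converges in distribution to
the Gaussian field with covariances \eqref{2.9}.
\end{corollary}

The exponent in these results is the best possible, already for $\ell=1$,
$q_1(n)=n$ and $F(x)=x$.

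\begin{theorem}\label{sharp}
Let $\nu\ge1$, $\la\ge1$ and $1\le p<q<\infty$. There is a strictly stationary
real field of centered uncorrelated variables $X(n)$, with all moments finite,
which has the following properties. For $\cF_\Gam=\sigma(X(n),\,n\in\Gam)$ we
have $\vp(r)=O(r^{-\la\nu})$, and no limit point of
$N^{-\nu/2}\sum_{n\in[0,N]^\nu}X(n)$ is Gaussian.
\end{theorem}

\begin{remark}
Let $\cF_\Gam=\sigma(X(n),n\in\Gam)$ and $\sup_n\|Y_n\|_w<\infty$ with $w>2$.
Suppose that the strong mixing coefficients satisfy
$\alpha(\cF_\Gam,\cF_\Del)\le C|\Gam\cup\Del|^\la\dist(\Gam,\Del)^{-\theta}$.
We use Davydov's inequality $\vp_{q,p}\le C\alpha^{1/p-1/q}$, $p<q$
(see \cite{Bra}), with $p=q/(q-1)$ and $q$ close to $w$. It shows that Theorem
\ref{main}(a) applies to every Borel $F$ as soon as
\[
\theta>\nu\max\{\la,\ w/(w-2)\}.
\]
For comparison, the conventional central limit theorem in \cite[Section 3]{KS},
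where only sets separated by a strip are compared, has the sum of these two
numbers in place of their maximum.
\end{remark}

\begin{remark}
By B\'ezout's theorem, polynomial maps satisfy \eqref{2.2} on
$\La=\{n:\prod_jJ_j(n)\ne0\}$, which has density one if no $J_j$ vanishes
identically. They satisfy it on all of $\bbZ_+^\nu$ if their complex fibres are
finite, as is the case for $(n_2,n_1)$, $(n_1,n_2+n_1^2)$ and
$(n_1^2-n_2^2,2n_1n_2)$. In general some indices must be removed. For
independent signs $X(n)$, $F(x)=x$, $q_1(n)=(n_1,n_1n_2)$ and $\La=\bbZ_+^2$, the
limit is $t_2X(0)$ plus an independent Brownian sheet.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses no property of the $Y_n$ beyond Assumption
\ref{A}, which is preserved by linear combinations with bounded coefficients
depending on $n$. So the results hold jointly for finitely many functions $F$,
with \eqref{2.9} polarized. Applied to the components $F_i$ of \cite{Ki2}, this
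gives the joint convergence of the fields $\xi_{i,N}$ asserted there. Formula
\eqref{2.9} shows that the factor $\upsilon/ij$ in the matrix $D_{i,j}$ of that
paper should be raised to the power $\nu$, and that the variances of
$\eta_i(t)$, $i>k$, carry the factor $t_1\cdots t_\nu$.
\end{remark}

\section{Blocks and sampling estimates}\label{sec3}

In this section \eqref{2.2} and Assumption \ref{A} are in force. The letters
$C,c$ denote positive constants whose values may change. Since $\vp$ and
$\beta_F$ are nonincreasing, \eqref{2.4} gives
\begin{equation}\label{3.1}
\sum_j2^{j\la\nu}\big(\vp(2^j)+\beta_F(2^j)\big)<\infty,\qquad
\vp(r)+\beta_F(r)=o(r^{-\la\nu}).
\end{equation}
Put $d(n,m)=\dist(Q(n),Q(m))$ and $d(A,B)=\min_{n\in A,m\in B}d(n,m)$. By
\eqref{2.2},
\begin{equation}\label{3.2}
|\{m:\ d(n,m)\le r\}|\le Cr^\nu,\qquad r\ge1 .
\end{equation}
Let $f$ and $g$ be measurable with respect to $\bigvee_{n\in A}\cF_{n,R}$ and
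$\bigvee_{m\in B}\cF_{m,R}$, respectively, where $d(A,B)\ge r\ge4R\ge4$. Then by
\eqref{2.1},
\begin{equation}\label{3.3}
|\Cov(f,g)|\le C\big(R^\nu(|A|+|B|)\big)^\la\,\vp(r/2)\,\|f\|_{p'}\|g\|_q .
\end{equation}
For finite $A\subset\La$ we write $S_A=\sum_{n\in A}e_nY_n$, where the $e_n$ are
arbitrary nonrandom weights with $|e_n|\le1$. All estimates are uniform in the
weights. We denote by $T_R(x)=\max(-R,\min(x,R))$ the truncation at level $R$.

\begin{lemma}\label{cov}
{\rm(i)} The sums $\sum_{m:\,d(n,m)\ge r}|EY_nY_m|$ are bounded uniformly in $n$
and $r\ge0$, and they tend to $0$ as $r\to\infty$ uniformly in $n$. In
particular, $\|S_A\|_2\le C|A|^{1/2}$.

{\rm(ii)} There is $\eta_0>0$ with the following property. For every $R\ge1$
there are centered $\cF_{n,R}$-measurable variables $Y_n^R$ with $|Y^R_n|\le2R$
and $\|Y_n^R\|_w\le C$ such that $S_A^R=\sum_{n\in A}e_nY_n^R$ satisfies
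\begin{equation}\label{3.4}
\|S_A-S_A^R\|_2\le CR^{-\eta_0}|A|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_n$ be centered variables with $\|Z_n\|_q\le z\le C$ and
$\|Z_n-E(Z_n|\cF_{n,r})\|_{\bar p}\le C\beta_F(r)$ for all $r\ge1$. Put
$Z_{n,j}=E(Z_n|\cF_{n,2^j})$. Let $d=d(n,m)\ge8$ and $2^J\le d/4<2^{J+1}$. Up to
an error $Cz\beta_F(d/8)$, the expectation $EZ_nZ_m$ equals
\[
EZ_{n,0}Z_{m,0}+\sum_{j=1}^J\Big(E(Z_{n,j}-Z_{n,j-1})Z_{m,j}
+E(Z_{m,j}-Z_{m,j-1})Z_{n,j-1}\Big).
\]
By \eqref{3.3} and $p'\le q$, the first term is at most $Cz\vp(d/2)$ in absolute
value, and the $j$-th summand is at most
$Cz2^{j\la\nu}\beta_F(2^{j-1})\vp(d/2)$. Hence \eqref{3.1} gives
\[
|EZ_nZ_m|\le Cz\big(\vp(d/2)+\beta_F(d/8)\big).
\]
Together with \eqref{3.1} and \eqref{3.2} this yields $\sum_m|EZ_nZ_m|\le Cz$.
Taking $Z_n=Y_n$ we obtain (i).

Let $Y_n^R$ be $T_R(E(Y_n|\cF_{n,R}))$ minus its mean, and let $Z_n=Y_n-Y_n^R$.
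For $r<R$ the variable $T_R(E(Y_n|\cF_{n,R}))$ is within $2\beta_F(r)$ of
$T_R(E(Y_n|\cF_{n,r}))$ in $L^{\bar p}$. So $Z_n$ satisfies the approximation
bound above, uniformly in $R$. Interpolating between $L^2$ and $L^w$, and using
$\beta_F(R)\le CR^{-\nu}$, we get $\|Z_n\|_q\le CR^{-2\eta_0}$ for some
$\eta_0>0$. This gives \eqref{3.4}.
\end{proof}

The next lemma is the sampling estimate on which both cases of Theorem
\ref{main} rest.

\begin{lemma}\label{sample}
Let $|A|,|B|\le L$, $d(A,B)\ge r\ge4R$, $U=S_A^R$ and $V=S_B^R$. Let
$0<y\le x$, and let $h\ge256R^2L^2y^{-2}$ be an integer. Put
\[
\pi_U=P(|U|>x/4)+2e^{-hx^2/(128R^2L^2)},\quad
\pi_V=P(|V|>y/4)+2e^{-hy^2/(128R^2L^2)}.
\]
Then
\[
P(|U|>x,\ |V|>y)\le4\pi_U\pi_V+C\big(R^\nu\min(h,L)\big)^\la\vp(r/2)\,
\pi_U^{1/p'}.
\]
\end{lemma}

\begin{proof}
Choose $n_1,\dots,n_h$ uniformly in $A$, independently of each other and of the
field, and put $\hat U=|A|h^{-1}\sum_ie_{n_i}Y^R_{n_i}$. Define $\hat V$ by an
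independent sample from $B$. Given the field, Hoeffding's inequality \cite{Ho}
bounds the probability of $|\hat U-U|>x/4$ by $2e^{-hx^2/(128R^2L^2)}\le1/2$, and
likewise for $\hat V$ and $y$. Therefore $P(|\hat U|>x/2)\le\pi_U$,
$P(|\hat V|>y/2)\le\pi_V$ and
\[
P(|U|>x,\ |V|>y)\le4P(|\hat U|>x/2,\ |\hat V|>y/2).
\]
Given the samples, each of $\hat U,\hat V$ involves at most $\min(h,L)$ indices.
Apply \eqref{3.3} to the indicators of the two events. Then average over the two
independent samples, using Jensen's inequality.
\end{proof}

For the rest of this section we are in case (a). Fix $\epsilon\in(0,1]$ with
$\theta\ge\nu(\la+\epsilon)$, and put $\sigma=\epsilon/(4\la\nu+16)$.

\begin{lemma}\label{product}
There is $\gam\in(0,1)$ with $2+2\gam\le w$ such that, for every $c>0$,
\[
\|S_AS_B\|_{1+\gam}\le C_cL\quad\text{whenever}\quad|A|,|B|\le L,\quad
d(A,B)\ge cL^{1/\nu}.
\]
\end{lemma}

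\begin{proof}
We may assume that $L$ is large. Put $R=L^\sigma$, $U=S_A^R$ and $V=S_B^R$, so
that $|U|,|V|\le2RL$ and $\|U\|_2,\|V\|_2\le CL^{1/2}$. Let
\[
H(x,y)=P(|U|>x,|V|>y)-4P(|U|>x/4)P(|V|>y/4).
\]
For $0<y\le x\le2RL$ use Lemma \ref{sample} with
$h=\lceil640R^2L^2y^{-2}\log L\rceil$. Since $\min(h,L)^\la\le hL^{\la-1}$, we get
\[
H(x,y)\le CL^{-5}+CR^{\la\nu}hL^{-1-\epsilon}\le CL^{1-\epsilon/2}y^{-2}.
\]
Also $H(x,y)\le CLx^{-2}$ by Chebyshev's inequality. Taking the geometric mean we
obtain $H(x,y)\le CL^{1-\epsilon/4}(xy)^{-1}$, and by symmetry this holds for
$x\le y\le2RL$ too. Integrating against $(1+\gam)^2(xy)^\gam$ over $[0,2RL]^2$
gives, for $\gam\le\epsilon/12$,
\[
E|UV|^{1+\gam}\le4E|4U|^{1+\gam}E|4V|^{1+\gam}
+C_\gam L^{1-\epsilon/4}(RL)^{2\gam}\le CL^{1+\gam}.
\]
It remains to estimate $S_AS_B-UV=(S_A-U)S_B+U(S_B-V)$. Each factor has
$L^w$-norm at most $CL$. Define $\vartheta$ by
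$(2+2\gam)^{-1}=(1-\vartheta)/2+\vartheta/w$. By \eqref{3.4} and interpolation,
\[
\|S_AS_B-UV\|_{1+\gam}\le CL^{1+\vartheta}R^{-\eta_0(1-\vartheta)}.
\]
This is at most $CL$ if $\gam$, and hence $\vartheta$, is small enough.
\end{proof}

We now decompose quadratic expressions by scales. Let $\{A_c\}$ be a family of
pairwise disjoint sets, and let $\{B_c\}$ be another such family, with
\begin{equation}\label{3.5}
|A_c|+|B_c|\le L,\qquad\sum_c(|A_c|+|B_c|)\le M,\qquad1\le L\le M .
\end{equation}
Put $L_j=2^{j\nu}$, and let $J\ge0$ be the least integer with $L_J\ge L$. For
$0\le j\le J$ let $C_j(n)$ be the set of dyadic cubes of side $2^j$ which meet
$U_{2^j}(Q(n))$. It has at most $3^\nu\ell$ elements, and by \eqref{2.2} a given
cube belongs to $C_j(n)$ for at most $CL_j$ indices $n$.

Let $\chi_j(n,m)$ be the indicator of $C_j(n)\cap C_j(m)\ne\emptyset$, and put
$\chi_{J+1}\equiv1$. Then $\chi_j\le\chi_{j+1}$. For $j\le J$, $\chi_j(n,m)=0$
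implies $d(n,m)>2^j$, while $\chi_j(n,m)=1$ implies $d(n,m)\le C2^j$. For any
$j_0\le J$ we can write
\begin{equation}\label{3.6}
\sum_cS_{A_c}S_{B_c}=W^{(j_0)}+\sum_{j=j_0}^JW_j .
\end{equation}
Here $W^{(j_0)}$ and $W_j$ are the sums of $e_ne_mY_nY_m$ over all $c$,
$n\in A_c$ and $m\in B_c$, taken with the factors $\chi_{j_0}(n,m)$ and
$\chi_{j+1}(n,m)(1-\chi_j(n,m))$, respectively.

Colour the dyadic cubes of side $2^j$ red or blue by independent fair coins, and
let $\mathbf E$ denote the average over colourings. Put $u_n=2^{|C_j(n)|}$ if all
cubes of $C_j(n)$ are red, and $u_n=0$ otherwise. Define $v_n$ in the same way
with blue. Then $1-\chi_j(n,m)=\mathbf Eu_nv_m$. For $j<J$, inclusion and
exclusion give
\[
\chi_{j+1}(n,m)=\sum_{I\ne\emptyset}(-1)^{|I|+1}\,
\mathbf 1(I\subset C_{j+1}(n))\,\mathbf 1(I\subset C_{j+1}(m)).
\]
Consequently
\begin{equation}\label{3.7}
W_j=\mathbf E\sum_\alpha U_\alpha V_\alpha .
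\end{equation}
For $j<J$ the index is $\alpha=(c,I)$. The variable $U_\alpha$ is the sum of
$(-1)^{|I|+1}u_ne_nY_n$ over $n\in A_c$ with $I\subset C_{j+1}(n)$, and $V_\alpha$
is the sum of $v_me_mY_m$ over $m\in B_c$ with $I\subset C_{j+1}(m)$. For $j=J$ we
take $\alpha=c$ and omit $I$ and the sign.

Let $a_\alpha$ be the total number of terms in $U_\alpha$ and $V_\alpha$, and
discard those $\alpha$ with $a_\alpha=0$. The weights in these sums are bounded,
each index occurs in a bounded number of them, and
\[
a_\alpha\le CL_j,\qquad\sum_\alpha a_\alpha\le CM .
\]
Moreover, $d(n,m)>2^j$ whenever $u_nv_m\ne0$.

\begin{lemma}\label{scale}
There is $\eta>0$ such that for $0\le j\le J$,
\[
\|W_j\|_{1+\gam}\le CM,\qquad
\|W_j\|_1\le CM\big(L_j^{-\eta}+(L_j/M)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
It suffices to estimate the sum in \eqref{3.7} for a fixed colouring. Lemma
\ref{product} gives $\|U_\alpha V_\alpha\|_{1+\gam}\le Ca_\alpha$, which proves
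the first bound. Also $\|W^{(0)}\|_{1+\gam}\le CM$ by \eqref{3.2}. So \eqref{3.6},
applied to the single pair of sets $A,A$, yields
\begin{equation}\label{3.8}
\|S_A\|^2_{2+2\gam}\le C|A|\log(2|A|).
\end{equation}

For the second bound we may assume that $j$ is large. Let $R=L_j^\sigma$, and let
$\tilde U_\alpha,\tilde V_\alpha$ be $U_\alpha^R,V_\alpha^R$ truncated at the level
$R\sqrt{a_\alpha}$. Truncation is $1$-Lipschitz, so \eqref{3.4} and \eqref{3.8}
give, for some $\eta\in(0,\epsilon/4)$,
\[
\|U_\alpha-\tilde U_\alpha\|_2\le C\sqrt{a_\alpha}\,
\big(R^{-\eta_0}+R^{-\gam}\log(CL_j)\big)\le C\sqrt{a_\alpha}\,L_j^{-2\eta},
\]
and likewise for $V_\alpha$. Thus
$\|\sum_\alpha(U_\alpha V_\alpha-\tilde U_\alpha\tilde V_\alpha)\|_1\le CML_j^{-2\eta}$.

Next apply \eqref{3.3} to the red variable $\tilde U_\alpha\tilde U_{\alpha'}$ and
the blue variable $\tilde V_\alpha\tilde V_{\alpha'}$. Their covariance is at most
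\[
C(R^\nu L_j)^\la L_j^{-\la-\epsilon}R^4a_\alpha a_{\alpha'}
=CL_j^{-3\epsilon/4}a_\alpha a_{\alpha'}
\]
in absolute value. Furthermore,
\[
|E\tilde V_\alpha\tilde V_{\alpha'}|\le C\sqrt{a_\alpha a_{\alpha'}},\qquad
|E\tilde U_\alpha\tilde U_{\alpha'}|\le|EU_\alpha U_{\alpha'}|
+CL_j^{-2\eta}\sqrt{a_\alpha a_{\alpha'}},
\]
and $\sum_{\alpha,\alpha'}|EU_\alpha U_{\alpha'}|\le CM$ by Lemma \ref{cov}(i).
Summing over $\alpha,\alpha'$ we obtain
\[
E\Big(\sum_\alpha\tilde U_\alpha\tilde V_\alpha\Big)^2\le CL_jM+CM^2L_j^{-2\eta},
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{lln}
Fix $\varrho\in(0,1)$. Uniformly over the families satisfying \eqref{3.5} with
$L=\varrho M$,
\[
\Big\|\sum_c\big(S_{A_c}S_{B_c}-ES_{A_c}S_{B_c}\big)\Big\|_1\le
\big(C\varrho^{1/2}+o(1)\big)M\quad\text{as }M\to\infty .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{scale},
$\sum_{j\ge j_0}\|W_j\|_1\le CM(L_{j_0}^{-\eta}+\varrho^{1/2})$. So it is enough to
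show that $\|W^{(j_0)}-EW^{(j_0)}\|_1=o(M)$ for fixed $j_0$. This sum runs over
$O(M)$ pairs $\{n,m\}$, and by \eqref{3.2} each pair is within $d$-distance $r$ of
$O(r^\nu)$ others. Replacing $Y_n$ by $Y_n^R$ changes the sum by
$O(MR^{-\eta_0})$ in $L^1$. For fixed $R$ the new sum has variance $O(M)$ by
\eqref{3.3} and \eqref{3.1}. Let $M\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Limiting covariances}\label{sec4}

We first work under the hypotheses of Theorem \ref{limit}. We use Pila's theorem
\cite{Pi}: an absolutely irreducible affine variety over $\bbQ$ of dimension $\nu$
and degree $D$ has $O(N^{\nu-1+1/D+\ve})$ integer points of height at most $N$,
for every $\ve>0$. We also use the elementary bound $O(N^{\nu-1})$ for varieties of
dimension less than $\nu$.

\begin{lemma}\label{count}
Fix $i,j$ and $u\in\bbZ^\nu$. There are finitely many $\tau\in\cT$ with
$(i,j)\in\Pi(\tau)$ and $u_{ij}(\tau)=u$. All but $o(N^\nu)$ of the solutions
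$(n,m)\in\Del_N^2$ of $q_i(n)-q_j(m)=u$ lie on the graphs of these $\tau$.
\end{lemma}

\begin{proof}
Let $i,j\le k$, and consider the complex variety $\{q_i(x)-q_j(y)=u\}$. By
\eqref{2.2}, only $O(N^{\nu-1})$ solutions have $J_i(n)J_j(m)=0$. Near any complex
point with $J_i(x)J_j(y)\ne0$ the variety is the graph of a locally invertible
holomorphic map. So such a point lies on a unique irreducible component, of
dimension $\nu$. In particular, the graph of each $\tau$ in question is a
component, and there are finitely many of them.

If a component of dimension $\nu$ is not defined over $\bbQ$, its integer points
lie in a proper subvariety. If it is defined over $\bbQ$ and has degree at least
$2$, it has $O(N^{\nu-1/3})$ integer points by Pila's theorem. The remaining
components through solutions with $J_i(n)J_j(m)\ne0$ are rational affine
subspaces. They are graphs of maps $\tau\in\cT$ with $q_i-q_j\circ\tau\equiv u$.

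Now let $\max(i,j)>k$. If $i=j$, then by \eqref{2.5} and injectivity there are
finitely many solutions with $n\ne m$. If, say, $i>j$, then by \eqref{2.6} every
solution with large $|m|$ has $|n|<\ve|m|$. Since $n$ determines $m$, there are at
most $C\ve^\nu N^\nu+O(1)$ solutions, and $\ve>0$ is arbitrary.
\end{proof}

\begin{proposition}\label{covlim}
As $N\to\infty$, $E\xi_N(s)\xi_N(t)$ converges to the right hand side of
\eqref{2.9}, and that series converges absolutely.
\end{proposition}

\begin{proof}
Fix $\tau\in\cT$, and consider the sites $q_i(n)$ and $q_j(\tau n)$, where
$n,\tau n\in\Del_N$. They form pairs with fixed differences, indexed by
$\Pi(\tau)$, and single sites. Distinct affine graphs share $O(N^{\nu-1})$ points
of $\Del_N^2$. So Lemma \ref{count} shows that, for any $r$, these clusters are at
mutual distances greater than $r$ for all but $o(N^\nu)$ values of $n$.

When the distances tend to infinity, the joint law of the field at these sites
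converges weakly to $M_\tau$. Indeed, in the joint characteristic function replace
each $X(z)$ by $E(X(z)|\cF_{U_R(z)})$, at a cost $C\beta_1(R)$. Split off the
clusters one by one using \eqref{2.1}, and then let $R\to\infty$ and use
\eqref{2.8}. The $x$- and $y$-marginals of $M_\tau$ are both $\mu^{\otimes\ell}$, so
$F(x)F(y)$ is continuous $M_\tau$-almost everywhere. The variables $Y_n$ are
bounded in $L^w$ with $w>2$, and they differ from the values of $F$ by constants,
which remain bounded because these values converge in law. Hence
$EY_nY_{\tau n}\to c(\tau)$ as the distances tend to infinity.

The number of $n\in\Del_N(s)$ with $\tau n\in\Del_N(t)$ is
\[
N^\nu\rho(\tau)\,{\rm vol}([0,s]\cap\tau_0^{-1}[0,t])+o(N^\nu).
\]
Thus the contribution of the graph of $\tau$ to $E\xi_N(s)\xi_N(t)$ tends to the
term of \eqref{2.9} indexed by $\tau$. The same holds with absolute values, so by
Lemma \ref{cov}(i) the series converges absolutely. By Lemma \ref{count}, the pairs
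with $d(n,m)\le r$ coincide, up to $o(N^\nu)$ pairs, with those on the graphs of
the finitely many $\tau$ having some $|u_{ij}(\tau)|\le r$. By Lemma \ref{cov}(i),
the contribution of the other pairs tends to $0$ as $r\to\infty$, uniformly in
$N$.
\end{proof}

Theorem \ref{limit} follows from Theorem \ref{main} and Proposition \ref{covlim}.
We next deduce Corollary \ref{cor} from it. The chaining step below follows the
idea of \cite[Section 3]{KV}.

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \ref{K} implies that $p>2$ and that the $Y_n$ are bounded in $L^w$ for
$w=\max(2q,m_0/\iota)>\max(q,2)$. Put $X_s(z)=E(X(z)|\cF_{U_s(z)})$. We have
\[
|F(x)-F(y)|\le C(1+|x|+|y|)^{\iota+1}\sum_j|x_j-y_j|^\del .
\]
So by H\"older's inequality, replacing $X$ by $X_s$ in the arguments of $F$ costs
at most $C\beta_q^\del(s)$ in $L^2$. Thus $\beta_F\le C\beta_q^\del$. Since
$\vp_{q,p}$ is nonincreasing in $q$, Assumption \ref{A} holds with $\max(q,2)$ in
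place of $q$, and Theorem \ref{limit} applies. It remains to prove that
\begin{equation}\label{4.1}
\sum_{n\in\Del_N}\big|EF(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big|=o(N^{\nu/2}).
\end{equation}

Let $\ell\ge2$, $r_n=\min_{i\ne j}|q_i(n)-q_j(n)|\ge16$ and $s=\sqrt{r_n}$. Put
$d_0=(\ell-1)\wp$, $W=(X_s(q_j(n)))_{j<\ell}$ and $Z=X_s(q_\ell(n))$. Let $W_i$ be
$W$ rounded down to the grid $2^{-i}\bbZ^{d_0}$. For $x$ in this grid put
$G_i(x)=F(x,Z)-F(\hat x,Z)$, where $\hat x$ is $x$ rounded down to the preceding
grid, and put $G_0(x)=F(x,Z)$. Then
$\|G_i(x)\|_q\le C2^{-i\kappa}(1+|x|)^\iota$. If $Z'$ is an independent copy of
$Z$, then
\begin{align*}
|EF(W,Z)-EF(W,Z')|&\le\sum_{i\ge0}\sum_x|\Cov(\mathbf 1(W_i=x),G_i(x))|\\
&\le Cs^{\la\nu}\vp(r_n/2)\sum_{i\ge0}2^{-i\kappa}\sum_xP(W_i=x)^{1/p'}(1+|x|)^\iota .
\end{align*}
By H\"older's inequality the inner sum is at most
\[
\|(1+|W_i|)^{\iota+1}\|_{p'}\Big(\sum_x(1+|x|)^{-p}\Big)^{1/p}\le C2^{id_0/p},
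\]
because $(\iota+1)p'\le m_0$ and $p>d_0$. The series in $i$ converges since
$p\kappa>d_0$.

Integrating out the last variable gives a function with the same regularity and
growth, so we can repeat this step until all arguments are independent. We have
$\beta_q(r')\le2\beta_q(r)$ for $r'\ge r$, and so
$\beta_q^\del(r)=o(r^{-\la\nu})$. The $n$-th term of \eqref{4.1} is therefore at
most
\[
Cs^{\la\nu}\vp(r_n/2)+C\beta_q^\del(s)=o(r_n^{-\nu/2}).
\]
In both cases of the corollary $|\{n:r_n\le r\}|\le Cr^\nu$ for $r\ge1$; in case
(i) this follows from \eqref{2.7}. Arranging the indices by increasing $r_n$, we
bound the sum in \eqref{4.1} by $\sum_{i\le CN^\nu}o(i^{-1/2})=o(N^{\nu/2})$.
\end{proof}

\section{Tightness estimates}\label{sec5}

The growth conditions will be used through one consequence. Let $a>1$, let $N$ be
large enough depending on $a$, and let $N/a\le|n|,|m|\le N$. By \eqref{2.5} and
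\eqref{2.6}, $|q_i(n)-q_j(m)|\ge|n-m|$ if $\max(i,j)>k$. Otherwise
$|q_i(n)-q_j(m)|=|in-jm|$. Cut the set $\{N/a\le|n|\le N\}$ into pieces by a grid
of cubes of integer side $r\ge1$, and join two pieces when their $d$-distance is at
most $r$. The degrees of this \emph{block graph} are then bounded by a constant
$D_0=D_0(\nu,\ell)$. We call the sets $\{2^{j-1}<|n|\le2^j\}$, and also $\{0\}$,
\emph{shells}.

\begin{proposition}\label{moment}
There is $\gam\in(0,1)$ such that
\begin{equation}\label{5.1}
\|S_A\|_{2+\gam}\le C|A|^{1/2}.
\end{equation}
In case {\rm(a)} this holds for all finite $A\subset\La$. In case {\rm(b)} it holds
for all $A$ contained in a shell.
\end{proposition}

\begin{proof}
(a) Use \eqref{3.6} for $S_A^2$, with $j_0=0$ and $L=M=2|A|$. Interpolating
between the two bounds of Lemma \ref{scale} we get, for some $\vartheta>0$,
\[
\|S_A^2\|_{1+\gam/2}\le CM+CM\sum_{j=0}^J
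\big(L_j^{-\eta}+(L_j/M)^{1/2}\big)^\vartheta\le CM .
\]

(b) We may ignore finitely many shells. Fix $s\in(2,p)$ and $R\ge1$, and put
$\zeta=\la(\nu+2)$. For $M\ge1$ let
\[
b(M)=1+M^{-1/2}\sup\|S^R_A\|_s,
\]
the supremum being over weights and over subsets $A$ of a shell with $|A|\le M$.
Clearly $b(M)\le1+2R\sqrt M$. We shall prove that $b(M)\le CR^\zeta$.

Let $A,B$ be subsets of a shell with $|A|,|B|\le L$ and $d(A,B)\ge r$, where
$r\ge\max(4R,cL^{1/\nu})$. Put $U=S_A^R$ and $V=S_B^R$. For
$1\le y\le x\le2R\sqrt L$ apply Lemma \ref{sample} at the levels $x\sqrt L$ and
$y\sqrt L$, with $h=\lceil256R^2Ly^{-3/2}\rceil$. The exponential terms are at most
$2e^{-2\sqrt x}$ and $2e^{-2\sqrt y}$. Hence
$\pi_U\le C\min(1,(b(L)/x)^s)$ and $\pi_V\le Cy^{-2}$. Since
$\vp(r/2)\le CL^{-\la}$ by \eqref{3.1}, we obtain
\[
P(|U|>x\sqrt L,\ |V|>y\sqrt L)\le CR^\zeta y^{-3/2}
\min\big(1,(b(L)/x)^{s/p'}\big).
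\]
The same holds with $U$ and $V$ exchanged. Multiply by $x^{s-1}y$ and sum over
dyadic $x$ and $y$. The sums converge because $s<p$ means $s/p'>s-1$. The event
$\min(|U|,|V|)\le\sqrt L$ is handled directly by the definition of $b(L)$. We get
\begin{equation}\label{5.2}
E\max(|U|,|V|)^{s-1}\min(|U|,|V|)\le CR^\zeta L^{s/2}b(L)^{s-1}.
\end{equation}

Now let $|A|\le M$, let $K$ be a large integer, and put
$r=\lceil(M/K)^{1/\nu}\rceil$. Suppose first that $r\ge4R$. Colour the block graph
of side $r$ properly with $D_0+1$ colours. Merge the pieces of $A$ of one colour
into at most $K+1$ groups, each of size at most $2r^\nu\le L:=2^{\nu+1}M/K$. These
groups are at mutual $d$-distances greater than $r$. If $x_1\ge x_2\ge\dots\ge0$
are at most $K+1$ numbers, then $(\sum x_i)^s\le x_1^s+C_Kx_1^{s-1}x_2$. Applying
this to the absolute values of the sums over the groups, and using \eqref{5.2}, we
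find
\[
\|S_A^R\|_s\le(D_0+1)L^{1/2}\big((K+1)b(L)^s+C_KR^\zeta b(L)^{s-1}\big)^{1/s}.
\]
Since $s>2$, we can fix $K$ so that $L\le M/2$ and
$(D_0+1)(L/M)^{1/2}(K+1)^{1/s}\le1/4$. Young's inequality then gives
\[
b(M)\le\tfrac12b(L)+CR^\zeta .
\]
If $r<4R$, then $M\le CR^\nu$ and $b(M)\le CR^\zeta$ trivially. Iterating, we
obtain $b(M)\le CR^\zeta$ for all $M$.

By this bound and \eqref{3.4}, the difference $S_A^{2R}-S_A^R$ has $L^s$-norm at
most $CR^\zeta|A|^{1/2}$ and $L^2$-norm at most $CR^{-\eta_0}|A|^{1/2}$. For small
$\gam>0$ its $L^{2+\gam}$-norm is therefore at most $CR^{-\eta_0/2}|A|^{1/2}$.
Summing over $R=1,2,4,\dots$ and adding $S_A^1$ we arrive at \eqref{5.1}.
\end{proof}

Tightness now follows by a standard dyadic argument (cf.\ \cite{BW}). Suppose that
\eqref{5.1} holds for all finite subsets of a set $\La'$. Let $B$ be a lattice box
whose side lengths are powers of $2$. Every sub-box $B'$ with the same lower corner
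is a disjoint union of dyadic sub-boxes of $B$, at most one of each shape. There
are $2^{j_1+\dots+j_\nu}$ dyadic sub-boxes whose $l$-th side is shorter by the
factor $2^{j_l}$ for every $l$. Hence
\begin{equation}\label{5.3}
\Big\|\max_{B'}|S_{B'\cap\La'}|\Big\|_{2+\gam}\le C|B|^{1/2}
\sum_{j_1,\dots,j_\nu\ge0}2^{(j_1+\dots+j_\nu)(\frac1{2+\gam}-\frac12)}
\le C|B|^{1/2}.
\end{equation}
By enlarging $B$, this extends to all boxes.

Apply \eqref{5.3} to the $O(1/\del)$ slabs of thickness $\del N$ which cut
$[0,N]^\nu$ in each coordinate direction. For $N\ge1/\del$, the probability that
the $\del$-modulus of continuity of $N^{-\nu/2}S_{\Del_N(t)\cap\La'}$ exceeds $x$
is then at most $Cx^{-2-\gam}\del^{\gam/2}$.

In case (a) we take $\La'=\La$. In case (b) we take shells for $\La'$. By
\eqref{5.3}, the shells contained in $\{|n|\le\ve N\}$ contribute $O(\ve^{\nu/2})$
to $\|\sup_t|\xi_N(t)|\|_{2+\gam}$, and the number of other shells meeting $\Del_N$
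is bounded in terms of $\ve$. Thus in both cases $\xi_N$ is tight, its limit points
have continuous paths, and
\begin{equation}\label{5.4}
\sup_{N,t}\|\xi_N(t)\|_{2+\gam}<\infty .
\end{equation}

\section{Gaussian limits}\label{sec6}

For $A,B\subset\Del_N$ put $\bar S_A=N^{-\nu/2}S_A$ and
\[
\cD(A,B)=E\bar S_Ae^{\ri x\bar S_B}-\ri x\,E(\bar S_A\bar S_B)\,Ee^{\ri x\bar S_B}.
\]
This quantity is additive in $A$. All limits below are uniform in the weights and
in real $x$ from a bounded interval. We shall show that
$\cD(\Del_N,\Del_N)\to0$.

\begin{lemma}\label{far}
For every $\varrho>0$, $\cD(A,B)\to0$ as $N\to\infty$, uniformly over the pairs
with $d(A,B)\ge\varrho N$.
\end{lemma}

\begin{proof}
We have $E\bar S_A\bar S_B\to0$ by Lemma \ref{cov}(i). By \eqref{3.4}, the term
$E\bar S_Ae^{\ri x\bar S_B}$ differs from
$\Cov(T_R(\bar S_A^R),e^{\ri x\bar S_B^R})$ by at most $C(R^{-\eta_0}+R^{-1})$. By
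\eqref{3.3} this covariance is at most $C_RN^{\la\nu}\vp(\varrho N/2)$ in absolute
value, which tends to $0$ by \eqref{3.1}. Now let $R\to\infty$.
\end{proof}

\begin{lemma}\label{step}
Suppose that \eqref{5.1} holds for the subsets of $A$ and of $B$, and let
$0<\del<1$. Let $A$ be the disjoint union of at most $C\del^{-\nu}$ sets $A_g$, and
let $B_g\subset B$, where $|A_g|+|B_g|\le C\del^\nu N^\nu$. Put $a_g=\bar S_{A_g}$
and $b_g=\bar S_{B_g}$. Then
\[
|\cD(A,B)|\le\sum_g|\cD(A_g,B\setminus B_g)|
+C\Big\|\sum_g(a_gb_g-Ea_gb_g)\Big\|_1+C\del^{\nu\gam/2}.
\]
\end{lemma}

\begin{proof}
With $b=\bar S_B$, the difference $\cD(A_g,B)-\cD(A_g,B\setminus B_g)$ equals
\begin{multline*}
\ri x\,Ee^{\ri xb}(a_gb_g-Ea_gb_g)+Ea_ge^{\ri xb}(1-e^{-\ri xb_g}-\ri xb_g)\\
-\ri x\,E\big(a_g(b-b_g)\big)\,E\big(e^{\ri xb}-e^{\ri x(b-b_g)}\big).
\end{multline*}
The second term is at most $CE|a_g||b_g|^{1+\gam}\le C\del^{\nu(1+\gam/2)}$ by
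\eqref{5.1}. In the third term the last factor is $O(\del^{\nu/2})$, while
$\sum_g|Ea_g(b-b_g)|\le C$ by Lemma \ref{cov}(i). It remains to sum over $g$.
\end{proof}

\emph{Case} (a). Let $\cE\subset\{1,\dots,\ell\}^2$. We call $(A,B)$
\emph{$(\cE,\varrho)$-separated} if $|q_i(n)-q_j(m)|\ge\varrho N$ for all
$(i,j)\in\cE$, $n\in A$ and $m\in B$. We prove, by downward induction on $|\cE|$,
that for every $\varrho>0$ we have $\cD(A,B)\to0$ uniformly over such pairs. When
$\cE$ contains all pairs of indices this is Lemma \ref{far}. For $\cE=\emptyset$
it contains the required statement.

Let $(i,j)\notin\cE$, and let $(A,B)$ be $(\cE,\varrho)$-separated. Tile
$\bbZ^\nu$ by cubes $c$ of side $\lceil\del N\rceil$, and let $c^*$ be the
concentric cube with triple side. The tiles fall into $3^\nu$ classes, within each
of which the cubes $c^*$ are disjoint. By additivity we may assume that $q_i(A)$
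meets tiles of one class only. For these tiles put
\[
A_c=\{n\in A:q_i(n)\in c\},\qquad B_c=\{m\in B:q_j(m)\in c^*\}.
\]
By \eqref{2.2}, $|A_c|+|B_c|\le C\del^\nu N^\nu$ for $N\ge1/\del$. So we can merge
the tiles into at most $C\del^{-\nu}$ groups $g$ for which the unions $A_g,B_g$
satisfy $|A_g|+|B_g|\le C\del^\nu N^\nu$. The sets $A_g$ are disjoint, and so are
the sets $B_g$.

Each pair $(A_g,B\setminus B_g)$ is
$(\cE\cup\{(i,j)\},\min(\varrho,\del))$-separated. By the induction hypothesis,
the first sum in Lemma \ref{step} tends to $0$. By Proposition \ref{lln}, the next
term is at most $C\del^{\nu/2}+o(1)$. Letting $N\to\infty$ and then $\del\to0$
completes the induction.

\emph{Case} (b). The indices with $|n|<\ve N$ contribute $O(\ve^{\nu/2})$ to
$\|\bar S_{\Del_N}\|_2$. So it is enough to treat
$A=B=\Del_N\cap\{|n|\ge\ve N\}$ for fixed $\ve>0$. Then \eqref{5.1} holds for the
subsets of $A$, with a constant depending on $\ve$. Let the $A_g$ be the pieces of
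$A$ in the block graph of side $\lceil\del N\rceil$, and let $B_g$ be the union of
$A_g$ and its neighbors. By Lemma \ref{far}, the first sum in Lemma \ref{step}
tends to $0$.

For the next term let $z_g$ be $\bar S^R_{A_g}\bar S^R_{B_g}$ truncated at the
level $\del^{3\nu/4}$. We have $\|a_gb_g\|_{1+\gam/2}\le C\del^\nu$, so by
\eqref{3.4},
\[
\sum_g\|a_gb_g-z_g\|_1\le C(\del^{\nu\gam/8}+R^{-\eta_0}).
\]
If $g$ and $g'$ are at graph distance greater than $3$, then
$\Cov(z_g,z_{g'})\to0$ by \eqref{3.3} and \eqref{3.1}. Hence the variance of
$\sum_gz_g$ is at most $C\del^{-\nu}\del^{3\nu/2}+o(1)$. Letting $N\to\infty$, then
$R\to\infty$ and $\del\to0$, we get $\cD(A,A)\to0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi_N(x)=Ee^{\ri x\bar S_{\Del_N}}$ and $\sigma_N^2=E\bar S_{\Del_N}^2$.
We have shown that
\[
\varphi_N'(x)+x\sigma_N^2\varphi_N(x)=\ri\,\cD(\Del_N,\Del_N)\to0
\]
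locally uniformly in $x$. Since $\sigma_N$ is bounded, it follows that
$\varphi_N(x)-e^{-x^2\sigma_N^2/2}\to0$. Every linear combination of values of
$\xi_N$ is a constant multiple of $\bar S_{\Del_N}$ for suitable weights. So all
limit points of the tight sequence $\xi_N$ are centered Gaussian fields. By
\eqref{5.4}, the covariances converge along any subsequence on which $\xi_N$
converges, and their limits determine the limiting field. This gives the last
assertion of the theorem.
\end{proof}

\section{Optimality of the exponent}\label{sec7}

We prove Theorem \ref{sharp}. The idea is to expand a white noise in a translation
invariant Haar frame, and to alter some coefficients at every scale while keeping
many of their moments.

Fix an integer $h\ge2$ with $h(1/p-1/q)\ge\la$. Let $\zeta$ be distributed
according to the $h$-point Gauss quadrature rule of the standard normal law. It is
bounded, its moments of order less than $2h$ are the normal ones, and its cumulant
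of order $2h$ equals $-h!$.

For $j\ge0$ and $\omega\in\{0,1\}^\nu$ put
\[
\phi_j=2^{-j\nu}\mathbf 1_{[0,2^j)^\nu},\qquad
\psi_{j,\omega}=2^{-\nu}\sum_{e\in\{0,1\}^\nu}(-1)^{\omega\cdot e}
\phi_j(\cdot-2^je).
\]
Then $\psi_{j,0}=\phi_{j+1}$, and the Fourier transforms satisfy
$\sum_\omega|\hat\psi_{j,\omega}|^2=|\hat\phi_j|^2$. Let $G$ and $g_{j,\omega}$,
$\omega\ne0$, be independent standard Gaussian white noises on $\bbZ^\nu$. By
telescoping,
\begin{equation}\label{7.1}
\sum_{j\ge J}\sum_{\omega\ne0}\psi_{j,\omega}*g_{j,\omega}
\quad\text{has the same law as}\quad\phi_J*G .
\end{equation}
In particular, this field is a standard white noise for $J=0$.

For each $(j,\omega)$ attach independent uniform labels to the sites. Select the
cube $B=z+[0,2^j)^\nu$ if $z$ has the largest label in $z+(-2^j,2^j)^\nu$. The
selected cubes are disjoint, and each cube is selected with probability at least
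$2^{-(j+1)\nu}$. Let $e_B=|B|^{-1/2}\mathbf 1_B$, and let the $\zeta_B$ be
independent copies of $\zeta$. Define
\[
\tilde g_{j,\omega}=g_{j,\omega}+\sum_{B\ \rm selected}
\big(\zeta_B-\langle g_{j,\omega},e_B\rangle\big)e_B,\qquad
X=G+\sum_{j\ge0}\sum_{\omega\ne0}\psi_{j,\omega}*\tilde g_{j,\omega}.
\]
The series converges in $L^2$, and $X$ is strictly stationary. Given the labels,
\[
X=G+G'+\sum_B\zeta_Bf_B,\qquad f_B=\psi_{j,\omega}*e_B,
\]
where $G'$ is Gaussian and all terms are independent. Replacing the $\zeta_B$ by
standard normal variables turns each $\tilde g_{j,\omega}$ into a white noise
independent of the labels. Hence, even given the labels, the $X(n)$ are centered
and uncorrelated with variance $2$. Since $\zeta$ is bounded, the moments of any
linear combination of the $X(n)$ are bounded in terms of its variance. Note also
that $|f_B|\le2^{-j\nu/2}$, and that for each $j$ a site lies in the supports of a
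bounded number of the $f_B$.

\emph{Mixing.} Let $\dist(\Gam,\Del)\ge r$ and $s=|\Gam\cup\Del|$. We may assume
that $r$ is large. Choose $J$ with $cr\le2^J<2cr$, where $c=c(\nu)$ is small. Let
$X^*$ be obtained from $X$ by replacing $\zeta_B$ with standard normal variables at
all levels $j\ge J$. By \eqref{7.1}, $X^*$ is a sum of independent fields with
ranges of dependence $O(2^J)$. So its restrictions to $\Gam$ and $\Del$ are
independent.

We compare the laws of $X$ and $X^*$ on $\Gam\cup\Del$. Condition on the labels and
make the replacements one at a time. The derivative of order $2h$ of the standard
Gaussian density on $\bbR^s$ along a vector $f$ has $L^1$-norm $C_h|f|^{2h}$. So by
Taylor's formula, and thanks to the summand $G$, the replacement of $\zeta_B$
changes the law by at most $C\|f_B\mathbf 1_{\Gam\cup\Del}\|_2^{2h}$ in total
variation. The smoothing by $G$ also justifies the passage to infinitely many
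replacements. The total change is at most
\[
C\Big(\sum_{B\text{ of levels }j\ge J}\|f_B\mathbf 1_{\Gam\cup\Del}\|_2^2\Big)^h
\le C\Big(s\sum_{j\ge J}2^{-j\nu}\Big)^h\le C(s/r^\nu)^h .
\]
Thus $\alpha(\cF_\Gam,\cF_\Del)\le C\min(1,s/r^\nu)^h$. Davydov's inequality gives
$\vp_{q,p}(\cF_\Gam,\cF_\Del)\le C(s/r^\nu)^\la$, that is, $\vp(r)=O(r^{-\la\nu})$.

\emph{Limit points.} Let $Z_N=N^{-\nu/2}\sum_{n\in[0,N]^\nu}X(n)$ and
$a_B=N^{-\nu/2}\sum_{n\in[0,N]^\nu}f_B(n)$. Given the labels, $Z_N$ has the
nonrandom variance $\sigma_N^2=2(1+1/N)^\nu$. Its other cumulants of order less
than $2h$ vanish, and the one of order $2h$ is $-h!\sum_Ba_B^{2h}$. Therefore
\[
EZ_N^{2h}=(2h-1)!!\,\sigma_N^{2h}-h!\,E\sum_Ba_B^{2h}.
\]
Choose $j$ with $4N\le2^j<8N$, and any $\omega\ne0$. For $B=z+[0,2^j)^\nu$ we have
$f_B(n)\ge4^{-\nu}2^{-j\nu/2}$ whenever $n-z\in[2^{j-1},2^j)^\nu$. For at least
$2^{(j-2)\nu}$ values of $z$ this applies to all $n\in[0,N]^\nu$, and then
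$a_B\ge c$. Hence $E\sum_Ba_B^{2h}\ge c>0$ for all $N$.

All moments of $Z_N$ are bounded in $N$. So every limit point of $Z_N$ has mean
$0$, variance $2$, and moment of order $2h$ strictly less than $(2h-1)!!\,2^h$. It
is not Gaussian.\qed

\end{document}
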